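\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf{R}}}
\newcommand{\E}{{\mathbf{E}}}
\newcommand{\LB}{{\mathcal{L}}}
\newcommand{\Pa}{{\mathcal{P}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\Gb}{\mathcal{G}_{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}[1]{\,\mathrm{d}#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Symmetrization and weak approximation of SPDE]
{Symmetrization in the It\=o map and weak approximation of SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{SPDE, weak convergence, Lindeberg method, It\=o map,
backward Euler, finite element method}
\subjclass[2020]{60H15, 60H35, 65C30, 65M60}

\begin{abstract}
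  We give a short and elementary proof of the weak convergence theorem
  of Andersson, Kruse, and Larsson for fully discrete approximations
  of semilinear parabolic equations with additive Gaussian noise.

  The exact stochastic convolution is exchanged for the discrete one,
  one time step at a time. By symmetry of the noise, each exchange
  produces a mixed second difference, which is controlled by the
  classical Gronwall lemma. The proof needs no Malliavin calculus,
  Kolmogorov equation, or It\=o formula, and no derivative of the
  solution. The rate, the test functions of polynomial growth, and the
  uniformity in time are those of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Lindeberg's method \cite{Lindeberg} compares two sums of independent
random variables by exchanging the summands one at a time. For
symmetric summands a single exchange takes a particularly simple form.
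If $\xi$ and $\eta$ are symmetric and independent of $U$, then
\begin{equation}
  \label{eq1:sym}
  \begin{split}
  &2\,\E\big[\Psi(U+\xi)-\Psi(U+\eta)\big]\\
  &\qquad=\E\big[\Psi(U+\xi)+\Psi(U-\xi)-\Psi(U+\eta)-\Psi(U-\eta)\big].
  \end{split}
\end{equation}
The four arguments on the right are the corners of a parallelogram
with sides $\xi-\eta$ and $\xi+\eta$. For smooth $\Psi$, the exchange
therefore costs only the product of the lengths of these two sides.

We use \eqref{eq1:sym} to study the weak approximation of the equation
\begin{align}
  \label{eq1:SPDE}
  \diff{X}(t)+AX(t)\diff{t}=F(X(t))\diff{t}+\diff{W(t)},\; t\in(0,T];
  \quad X(0)=X_0,
\end{align}
in a Hilbert space $H$. Let $X_{h,k}^n$ be the semi-implicit Euler
approximation at time $t_n=nk$ with spatial refinement parameter $h$,
and let $\beta\in(0,1]$ measure the regularity of the noise.
Andersson, Kruse, and Larsson \cite[Theorem~4.4]{AKL} proved that
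\begin{align*}
  \max_{n}\big|\E\big[\varphi(X(t_n))-\varphi(X_{h,k}^n)\big]\big|
  \le C\big(h^{2\gamma}+k^\gamma\big),\quad 0\le\gamma<\beta,
\end{align*}
for test functions $\varphi$ with two derivatives of polynomial
growth. This is twice the strong rate. Our purpose is to give a
simpler proof of this result, which is Theorem~\ref{thm:main} below.

The proof in \cite{AKL} constructs refined Sobolev-Malliavin spaces
and runs a Gronwall argument in a dual norm. It requires a Burkholder
type inequality, a local Lipschitz bound, and a H\"older estimate in
time, all in dual norms, together with Malliavin regularity of both
the exact and the numerical solution. That method was streamlined and
extended to Volterra equations in \cite{AKoL}, and adapted to L\'evy
noise in \cite{AL}. Debussche's earlier approach \cite{Debussche}
combines Malliavin calculus with the Kolmogorov equation. Among the
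proofs without Malliavin calculus, \cite{CJK} and \cite{JK} use a mild
It\=o formula and cover multiplicative noise, but assume more
derivatives. Wang \cite{Wang} treats the exponential Euler method by
the Kolmogorov equation, under an extra condition on $F'$ in negative
norms, and asks whether an equally easy analysis exists for the
implicit Euler method.

The work closest to ours is that of Br\'ehier, Hairer, and Stuart
\cite{BHS}. From it we take the idea of writing $X=\Gamma(W^A)$, where
$W^A$ is the stochastic convolution and $\Gamma$ is the deterministic
It\=o map, and of expressing the numerical solution through the same
map with a small residual. They treat functionals of the whole
trajectory for the spectral Galerkin method. Their cancellation comes
from the independence of low and high modes, and they note that it
does not directly apply to time stepping or finite elements. We use
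independence in time instead. Telescoping over time steps is standard
in weak error analysis; see \cite{DYJ} for a recent path-dependent
version for nonsingular Volterra equations. For linear equations, the
product of a sum and a difference of kernels already appears in the
error representations of \cite{DP} and \cite{KLL}.

Our contribution is to combine the It\=o map with \eqref{eq1:sym}. Let
$\xi_j$ and $\eta_j$ be the contributions of the noise on
$[t_j,t_{j+1})$ to the exact and the discrete stochastic convolution,
and let $\eps=h^{2\gamma}+k^\gamma$. At time $t>t_j$ the sides
$\xi_j+\eta_j$ and $\xi_j-\eta_j$ have sizes at most of order
\begin{align*}
  k^{\frac12}(t-t_j)^{\frac{\beta-1}2}
  \quad\text{and}\quad
  \eps\,k^{\frac12}(t-t_j)^{\frac{\beta-1}2-\gamma}.
\end{align*}
The map $\Gamma$ preserves these bounds, and it preserves
parallelograms up to an error of the size of their product. Hence the
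$j$th exchange costs $\eps k(t-t_j)^{\beta-\gamma-1}$, and the total
is $O(\eps)$ when $\gamma<\beta$. The only stability property of
$\Gamma$ that enters is a Lipschitz estimate. We never differentiate
$\Gamma$, integrate by parts, or estimate time increments of $X$.

The proof uses no result of \cite{AKL}, and only one of the three
conditions imposed there on the scheme. It also allows $F''$ to take
values in $\dot H^{-\delta}$ for any $\delta<2$, as in \cite{AKoL},
whereas $\delta=1$ in \cite{AKL}.

Section~\ref{sec2} states the assumptions and proves one deterministic
kernel estimate. Section~\ref{sec3} concerns the It\=o map. The
exchange argument and the main theorem are in Section~\ref{sec4}, and
Section~\ref{sec5} recalls the standard example.

\section{Setting and preliminaries}
\label{sec2}

\subsection{Analytic preliminaries}
Let $(H,\|\cdot\|)$ and $V$ be separable Hilbert spaces, and let $\LB$
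denote the bounded linear operators on $H$. A continuous mapping
$G\colon H\to V$ belongs to $\G^\ell(H,V)$ if its G\^ateaux
derivatives $G^{(i)}(x)$, $1\le i\le\ell$, exist as bounded
multilinear operators and are strongly continuous in $x$. It belongs
to $\Gb^\ell(H,V)$ if these derivatives are also bounded uniformly in
$x$. For $G\in\G^2(H,V)$, two applications of the fundamental theorem
of calculus give
\begin{equation}
  \label{eq2:Delta}
  \begin{split}
  \Delta_{u,v}G(x)&:=G(x+u+v)-G(x+u)-G(x+v)+G(x)\\
  &\phantom{:}=\int_0^1\!\!\int_0^1G''(x+\lambda u+\mu v)\cdot(u,v)
  \diff{\mu}\diff{\lambda}.
  \end{split}
\end{equation}
We use Gronwall's lemma in its classical form. If $f,g\ge0$ are
bounded and measurable and $f(t)\le g(t)+L\int_0^tf(s)\diff{s}$ for
all $t$, then $f(t)\le g(t)+L\mathrm{e}^{Lt}\int_0^tg(s)\diff{s}$.

The symbol $\lesssim$ hides constants that may depend on $T$, the
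data, the test function, the exponents, and the constant in
\eqref{as:error}. They never depend on $h$, $k$, or on time variables
and their indices.

\subsection{Stochastic preliminaries}
Let $Q\in\LB$ be selfadjoint and positive semidefinite, let $W$ be a
cylindrical $Q$-Wiener process, and let $\LB_2^0$ be the space of
Hilbert-Schmidt operators $Q^{\frac12}(H)\to H$. We write
$\|\cdot\|_{L^p}$ for the norm of $L^p(\Omega,H)$, always with
$2\le p<\infty$. For deterministic $\Phi$ the Wiener integral is a
centered Gaussian random variable, and
\begin{align}
  \label{eq2:Wiener}
  \Big\|\int_0^T\Phi(s)\diff{W(s)}\Big\|_{L^p}
  \lesssim\Big(\int_0^T\|\Phi(s)\|_{\LB_2^0}^2\diff{s}\Big)^{\frac12},
\end{align}
see \cite[Lemma~7.2]{DPZ}. Wiener integrals over disjoint time
intervals are independent.

\subsection{The stochastic equation}
With $\delta=1$ the following is \cite[Assumption~2.3]{AKL}.

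\begin{assumption}
  \label{as:eq}
  There are $\beta\in(0,1]$ and $\delta\in[0,2)$ such that:
  \begin{enumerate}[\upshape (i)]
  \item $-A$ generates an analytic semigroup $(S(t))_{t\ge0}$ on $H$,
    and $A^{-1}\in\LB$;
  \item $X_0\in\dot H^{2\beta}$ is deterministic;
  \item $\|A^{-a}\|_{\LB_2^0}<\infty$, where $a:=\frac{1-\beta}2$;
  \item $F\in\Gb^1(H,H)\cap\Gb^2(H,\dot H^{-\delta})$.
  \end{enumerate}
\end{assumption}

As in \cite{AKL}, item (i) is understood in the setting of
\cite[Section~2.6]{Pazy}. Thus the fractional powers of $A$ are
defined, $\dot H^\alpha$ is the space with norm
$\|A^{\frac\alpha2}\cdot\|$, and
\begin{align}
  \label{eq2:smooth}
  \|A^\varrho S(t)\|_{\LB}\lesssim t^{-\varrho},\qquad
  \|(S(t)-I)A^{-\sigma}\|_{\LB}\lesssim t^{\sigma},
\end{align}
for $t\in(0,T]$, $\varrho\ge0$, $\sigma\in[0,1]$. In particular
$\|S(t)\|_{\LB_2^0}\lesssim t^{-a}$, so that
$\int_0^Tt^{-\alpha}\|S(t)\|_{\LB_2^0}^2\diff{t}$ is finite for some
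$\alpha>0$. By \cite[Theorem~5.9]{DPZ}, this condition implies that
\begin{align*}
  W^A(t)=\int_0^tS(t-s)\diff{W(s)}
\end{align*}
has a continuous version, which we fix. The mild solution of
\eqref{eq1:SPDE} is then the continuous process that almost surely
satisfies
\begin{align}
  \label{eq2:mild}
  X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\diff{s}+W^A(t),\quad t\in[0,T].
\end{align}

\subsection{Approximation of the solution}
For $h\in(0,1]$ let $V_h\subset H$ be a finite-dimensional subspace
with orthogonal projector $P_h$, and let $A_h\colon V_h\to V_h$ be
linear. For $k\in(0,1]$ put $S_{h,k}=(I+kA_h)^{-1}P_h$, $t_n=nk$,
$I_n=[t_n,t_{n+1})$, and $N=\lfloor T/k\rfloor$. We may assume
$N\ge1$. The scheme is $X_{h,k}^0=P_hX_0$ and
\begin{align}
  \label{eq2:scheme}
  X_{h,k}^{n+1}=S_{h,k}X_{h,k}^n+kS_{h,k}F(X_{h,k}^n)
  +\int_{I_n}S_{h,k}\diff{W(s)},\quad 0\le n<N.
\end{align}
Of \cite[Assumption~2.4]{AKL} we need only the error estimate.

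\begin{assumption}
  \label{as:scheme}
  For $0\le\theta\le2$ and $-\theta\le\varrho\le\min(1,2-\theta)$, the
  operators $E_{h,k}^n=S(t_n)-S_{h,k}^n$ satisfy, uniformly in
  $h,k\in(0,1]$,
  \begin{align}
    \label{as:error}
    \|E_{h,k}^nA^{\frac\varrho2}\|_{\LB}
    \le C\big(h^\theta+k^{\frac\theta2}\big)t_n^{-\frac{\theta+\varrho}2},
    \quad 1\le n\le N.
  \end{align}
\end{assumption}

From now on all times lie in $[0,t_N]$, and we write
\begin{align*}
  \eps=h^{2\gamma}+k^\gamma,\quad\text{where }\gamma\in[0,\beta).
\end{align*}
For $s<t$ with $s\in I_j$ and $t\in I_n$, let $K(t,s)=S_{h,k}^{n-j}$
if $j<n$, and $K(t,s)=0$ if $j=n$. Let $Y(t)=X_{h,k}^n$ for
$t\in I_n$. Iteration of \eqref{eq2:scheme} gives
\begin{align}
  \label{eq2:Y}
  Y(t)=S_{h,k}^nP_hX_0+\int_0^tK(t,s)F(Y(s))\diff{s}+W^K(t),\quad t\in I_n,
\end{align}
where $W^K(t)=\int_0^tK(t,s)\diff{W(s)}$. The next lemma extends
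\eqref{as:error} to times between the grid points. A similar estimate
occurs in the proof of \cite[Lemma~4.3]{AKL}.

\begin{lemma}
  \label{lem:kernel}
  For $\gamma\in[0,\beta)$, $\sigma\in\{0,a\}$, $s\in I_j$, and $t>s$,
  \begin{align*}
    \big\|\big(S(t-s)-K(t,s)\big)A^\sigma\big\|_{\LB}
    \lesssim\eps\,(t-t_j)^{-\gamma}(t-s)^{-\sigma}.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $t\in I_n$ and put $b=t-t_j$, $r=t-s$, $\tau=t_{n-j}$. Then
  $r,\tau\in(b-k,b]$, and $\tau\ge b/2$ if $j<n$. We split
  \begin{align*}
    S(t-s)-K(t,s)=\big(S(r)-\mathbf{1}_{j<n}S(\tau)\big)
    +\mathbf{1}_{j<n}E_{h,k}^{n-j}.
  \end{align*}
  Since $2\sigma\le1-\beta\le\min(1,2-2\gamma)$, we may use
  \eqref{as:error} with $\theta=2\gamma$, $\varrho=2\sigma$. For $j<n$
  it gives $\|E_{h,k}^{n-j}A^\sigma\|_{\LB}\lesssim
  \eps\tau^{-\gamma-\sigma}\lesssim\eps b^{-\gamma}r^{-\sigma}$.

  It remains to bound the term in parentheses. If $b\le2k$, then by
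  \eqref{eq2:smooth} each of its summands contributes
  $\lesssim r^{-\sigma}\lesssim k^\gamma b^{-\gamma}r^{-\sigma}$. If
  $b>2k$, then $j<n$ and $r\wedge\tau\ge b/2$, so that
  \begin{align*}
    \|(S(r)-S(\tau))A^\sigma\|_{\LB}
    &\le\|(S(|r-\tau|)-I)A^{-\gamma}\|_{\LB}\,
    \|A^{\gamma+\sigma}S(r\wedge\tau)\|_{\LB}\\
    &\lesssim k^\gamma b^{-\gamma-\sigma}
    \le k^\gamma b^{-\gamma}r^{-\sigma}.\qedhere
  \end{align*}
\end{proof}

By Assumption~\ref{as:eq}~(iii) we have
$\|B\|_{\LB_2^0}\lesssim\|BA^a\|_{\LB}$ for $B\in\LB$. Hence the case
$\gamma=0$ of the lemma and \eqref{eq2:smooth} yield
\begin{align}
  \label{eq2:stab}
  \|K(t,s)\|_{\LB}\lesssim1,\qquad
  \|S(t-s)\|_{\LB_2^0}+\|K(t,s)\|_{\LB_2^0}\lesssim(t-s)^{-a}.
\end{align}
Note that $(t-s)^{-a}$ is square integrable, because $2a=1-\beta<1$.

\section{The It\=o map}
\label{sec3}

\subsection{First and second differences}
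Let $\Pa$ be the space of paths $z\colon[0,t_N]\to H$ that are
uniformly continuous on each of $I_0,\dots,I_{N-1}$. With the supremum
norm it is a separable Banach space, and its Borel $\sigma$-field is
generated by the point evaluations. A \emph{random path} is a
$\Pa$-valued random variable $Z$, and we set
$|Z|_p=\sup_t\|Z(t)\|_{L^p}$.

Since $F\colon H\to H$ is Lipschitz continuous, for every $z\in\Pa$
the equation
\begin{align}
  \label{eq3:Gamma}
  x(t)=S(t)X_0+\int_0^tS(t-s)F(x(s))\diff{s}+z(t),\quad t\in[0,t_N],
\end{align}
has a unique solution $x=\Gamma(z)\in\Pa$. Indeed, the right-hand side
is a contraction in the norm $\sup_t\mathrm{e}^{-\lambda t}\|x(t)\|$
for large $\lambda$. By \eqref{eq2:mild} we have $X=\Gamma(W^A)$.

\begin{lemma}
  \label{lem:Lip}
  The map $\Gamma$ is continuous, and all random paths $Z,Z'$ satisfy
  \begin{align*}
    \|\Gamma(Z)(t)-\Gamma(Z')(t)\|_{L^p}
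    \lesssim\|Z(t)-Z'(t)\|_{L^p}+\int_0^t\|Z(s)-Z'(s)\|_{L^p}\diff{s}.
  \end{align*}
  In particular, $|\Gamma(Z)|_p\lesssim1+|Z|_p$.
\end{lemma}

\begin{proof}
  For $z,z'\in\Pa$ put $f(t)=\|\Gamma(z)(t)-\Gamma(z')(t)\|$ and
  $g(t)=\|z(t)-z'(t)\|$. By \eqref{eq3:Gamma} we have
  $f(t)\le g(t)+C\int_0^tf(s)\diff{s}$, and Gronwall's lemma gives
  $f(t)\lesssim g(t)+\int_0^tg(s)\diff{s}$. This proves continuity
  and, by Minkowski's inequality, the estimate. For the last claim
  take $Z'=0$. The path $\Gamma(0)$ is the restriction of a continuous
  function on $[0,T]$ that does not depend on $h$ or $k$.
\end{proof}

The second property of $\Gamma$ is that it almost preserves
parallelograms.

\begin{lemma}
  \label{lem:par}
  Let $z,z_1,z_2\in\Pa$, and put $x=\Gamma(z)$, $u=\Gamma(z+z_1)-x$,
  and $v=\Gamma(z+z_2)-x$. Then $x+u+v=\Gamma(z+z_1+z_2-R)$, where
  \begin{align*}
    R(t)=\int_0^tS(t-s)\,\Delta_{u(s),v(s)}F(x(s))\diff{s}.
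  \end{align*}
  Moreover,
  $\|R(t)\|\lesssim\int_0^t(t-s)^{-\frac\delta2}\|u(s)\|\,\|v(s)\|\diff{s}$.
\end{lemma}

\begin{proof}
  Add the equations \eqref{eq3:Gamma} for $x+u$ and $x+v$, and
  subtract the one for $x$. Since
  \begin{align*}
    F(x+u)+F(x+v)-F(x)=F(x+u+v)-\Delta_{u,v}F(x),
  \end{align*}
  the result is \eqref{eq3:Gamma} for $x+u+v$ with the path
  $z+z_1+z_2-R$. The bound follows from \eqref{eq2:smooth}, because
  $\|A^{-\frac\delta2}\Delta_{u,v}F(x)\|\lesssim\|u\|\,\|v\|$ at every
  time, by \eqref{eq2:Delta} and Assumption~\ref{as:eq}~(iv).
\end{proof}

\subsection{The numerical solution}
Following \cite{BHS}, we write the numerical solution in terms of
$\Gamma$. The errors in the initial value and in the drift kernel are
of order $\eps$ already in the strong sense.

\begin{lemma}
  \label{lem:Y}
  We have $|Y|_p+|\Gamma(W^K)|_p\lesssim1$ and
  $|Y-\Gamma(W^K)|_2\lesssim\eps$.
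\end{lemma}

\begin{proof}
  By \eqref{eq2:Wiener} and \eqref{eq2:stab} we have
  $|W^K|_p\lesssim1$. By \eqref{eq2:Y} and \eqref{eq2:stab},
  \begin{align*}
    \|Y(t)\|\lesssim1+\|W^K(t)\|+\int_0^t\|Y(s)\|\diff{s}.
  \end{align*}
  The moment bounds follow from Gronwall's lemma and
  Lemma~\ref{lem:Lip}.

  Equation \eqref{eq2:Y} says that $Y=\Gamma(W^K+\tilde R)$, where,
  for $t\in I_n$,
  \begin{align*}
    \tilde R(t)=\big(S_{h,k}^nP_h-S(t)\big)X_0
    +\int_0^t\big(K(t,s)-S(t-s)\big)F(Y(s))\diff{s}.
  \end{align*}
  By Lemma~\ref{lem:Lip} it suffices to show
  $|\tilde R|_2\lesssim\eps$. Lemma~\ref{lem:kernel} with $\sigma=0$
  bounds the $L^2$-norm of the integral by a constant times
  $\eps(1+|Y|_2)\int_0^t(t-s)^{-\gamma}\diff{s}\lesssim\eps$. Since
  $A^\gamma X_0\in H$, the estimates \eqref{eq2:smooth} and
  \eqref{as:error} with $\theta=-\varrho=2\gamma$ give
  \begin{align*}
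    \|(S(t)-S(t_n))X_0\|\lesssim k^\gamma\quad(n\ge0),\qquad
    \|E_{h,k}^nX_0\|\lesssim\eps\quad(n\ge1).
  \end{align*}
  This bounds the first term of $\tilde R(t)$ when $n\ge1$. For $n=0$
  we also use that $S_{h,k}X_0\in V_h$, which gives
  \begin{equation*}
    \|X_0-P_hX_0\|\le\|X_0-S_{h,k}X_0\|
    \le\|(I-S(k))X_0\|+\|E_{h,k}^1X_0\|\lesssim\eps.\qedhere
  \end{equation*}
\end{proof}

\section{Weak convergence by symmetrization}
\label{sec4}

It remains to compare the laws of $\Gamma(W^A)(t)$ and
$\Gamma(W^K)(t)$. The test functions are those of
\cite[Assumption~4.1]{AKL}.

\begin{assumption}
  \label{as:phi}
  We have $\varphi\in\G^2(H,\R)$, and there is an integer $m\ge2$ such
  that $\|\varphi^{(i)}(x)\|\le C(1+\|x\|^{m-i})$ for $x\in H$ and
  $i=1,2$.
\end{assumption}

By the mean value theorem and the Cauchy-Schwarz inequality, random
paths with $|Z|_{2m}+|Z'|_{2m}\lesssim1$ satisfy
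\begin{align}
  \label{eq4:Lip}
  \big|\E\big[\varphi(Z(t))-\varphi(Z'(t))\big]\big|
  \lesssim\|Z(t)-Z'(t)\|_{L^2}.
\end{align}

\subsection{The stochastic convolution}
We split $W^A=\sum_{j=0}^{N-1}\xi_j$ and $W^K=\sum_{j=0}^{N-1}\eta_j$,
where
\begin{align*}
  \xi_j(t)=\int_{I_j\cap[0,t]}S(t-s)\diff{W(s)},\qquad
  \eta_j(t)=\int_{I_j\cap[0,t]}K(t,s)\diff{W(s)}.
\end{align*}
These are random paths that vanish on $[0,t_j]$. Indeed, $\eta_j$ is a
step function, and $\xi_j(t)$ equals $W^A(t)-S(t-t_j)W^A(t_j)$ on
$[t_j,t_{j+1}]$ and $S(t-t_{j+1})\xi_j(t_{j+1})$ afterwards. The pairs
$(\xi_j,\eta_j)$, $0\le j<N$, are independent. They are centered
Gaussian, and hence symmetric.

For fixed $j$ we define $w_\alpha(t)=(t-t_j)^{-\alpha}$ for $t>t_j$,
and $w_\alpha(t)=0$ for $t\le t_j$. Euler's beta integral shows that
\begin{align}
  \label{eq4:beta}
  \int_0^t(t-s)^{-\nu}w_\alpha(s)\diff{s}\lesssim w_\alpha(t),
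  \quad\alpha,\nu\in[0,1).
\end{align}
We use this only with $\alpha\le2a+\gamma=1-(\beta-\gamma)<1$.

\begin{lemma}
  \label{lem:pieces}
  For $0\le j<N$,
  \begin{align*}
    \|\xi_j(t)+\eta_j(t)\|_{L^4}\lesssim k^{\frac12}w_a(t),\qquad
    \|\xi_j(t)-\eta_j(t)\|_{L^4}\lesssim\eps\,k^{\frac12}w_{a+\gamma}(t).
  \end{align*}
\end{lemma}

\begin{proof}
  Let $b=t-t_j>0$. By \eqref{eq2:stab} and Lemma~\ref{lem:kernel} with
  $\sigma=a$, the two integrands have $\LB_2^0$-norms
  $\lesssim(t-s)^{-a}$ and $\lesssim\eps b^{-\gamma}(t-s)^{-a}$,
  respectively. Since $(b-k)_+^\beta\ge(b-k)b^{\beta-1}$, we have
  \begin{align*}
    \int_{I_j\cap[0,t]}(t-s)^{-2a}\diff{s}
    =\frac{b^\beta-(b-k)_+^\beta}{\beta}\le\frac{k\,b^{-2a}}{\beta}.
  \end{align*}
  Now apply \eqref{eq2:Wiener}.
\end{proof}

\subsection{The semilinear equation}
We pass from $Z_0=W^A$ to $Z_N=W^K$ through the random paths
\begin{align*}
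  Z_j=\sum_{i<j}\eta_i+\sum_{i\ge j}\xi_i,\quad0\le j\le N.
\end{align*}

\begin{theorem}
  \label{thm:main}
  Let Assumptions~\ref{as:eq}, \ref{as:scheme}, and \ref{as:phi} hold,
  and let $X$ and $X_{h,k}$ be given by \eqref{eq2:mild} and
  \eqref{eq2:scheme}. For every $\gamma\in[0,\beta)$ there is a
  constant $C$ such that
  \begin{align*}
    \max_{1\le n\le N}
    \big|\E\big[\varphi(X(t_n))-\varphi(X_{h,k}^n)\big]\big|
    \le C\big(h^{2\gamma}+k^\gamma\big),\quad h,k\in(0,1].
  \end{align*}
\end{theorem}

\begin{proof}
  We have $X(t_n)=\Gamma(Z_0)(t_n)$ and $X_{h,k}^n=Y(t_n)$. By
  Lemma~\ref{lem:Y} and \eqref{eq4:Lip}, replacing $Y$ by
  $\Gamma(Z_N)$ changes the expectation by $O(\eps)$. Telescoping and
  Lemma~\ref{lem:swap} below give
  \begin{equation*}
    \big|\E\big[\varphi(\Gamma(Z_0)(t_n))-\varphi(\Gamma(Z_N)(t_n))\big]\big|
    \lesssim\eps\,k\sum_{j=0}^{n-1}t_{n-j}^{\beta-\gamma-1}
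    \le\eps\,\frac{T^{\beta-\gamma}}{\beta-\gamma}.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{lem:swap}
  For $0\le j<N$ and $t\in[0,t_N]$,
  \begin{align*}
    \big|\E\big[\varphi(\Gamma(Z_j)(t))-\varphi(\Gamma(Z_{j+1})(t))\big]\big|
    \lesssim\eps\,k\,w_{2a+\gamma}(t).
  \end{align*}
\end{lemma}

\begin{proof}
  Let $U=\sum_{i<j}\eta_i+\sum_{i>j}\xi_i$, so that $Z_j=U+\xi_j$ and
  $Z_{j+1}=U+\eta_j$. Define random paths $x,y,u,v$ by
  \begin{align*}
    x&=\Gamma(U+\xi_j),& x+u&=\Gamma(U+\eta_j),\\
    y&=\Gamma(U-\xi_j),& x+v&=\Gamma(U-\eta_j).
  \end{align*}
  At time $t$, each of the four arguments of $\Gamma$ is a Wiener
  integral whose integrand at $s$ is $\pm S(t-s)$ or $\pm K(t,s)$.
  Hence \eqref{eq2:Wiener}, \eqref{eq2:stab}, and Lemma~\ref{lem:Lip}
  give
  \begin{align}
    \label{eq4:moments}
    |x|_p+|y|_p+|u|_p+|v|_p\lesssim1,\quad 2\le p<\infty.
  \end{align}
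  The pair $(\xi_j,\eta_j)$ is symmetric and independent of $U$. Thus
  $y$ has the same law as $x$, and $x+v$ has the same law as $x+u$.
  With all paths evaluated at $t$, we obtain
  \begin{equation}
    \label{eq4:key}
    \begin{split}
    2\,\E\big[\varphi(x)-\varphi(x+u)\big]
    &=\E\big[\varphi(x)+\varphi(y)-\varphi(x+u)-\varphi(x+v)\big]\\
    &=\E\big[\Delta_{u,v}\varphi(x)\big]
    +\E\big[\varphi(y)-\varphi(x+u+v)\big].
    \end{split}
  \end{equation}

  Lemmas~\ref{lem:Lip} and \ref{lem:pieces}, together with
  \eqref{eq4:beta} for $\nu=0$, show that
  $\|u(s)\|_{L^4}\lesssim\eps k^{\frac12}w_{a+\gamma}(s)$ and
  $\|v(s)\|_{L^4}\lesssim k^{\frac12}w_a(s)$. Therefore
  \begin{align}
    \label{eq4:uv}
    \|u(s)\|_{L^4}\|v(s)\|_{L^4}\lesssim\eps\,k\,w_{2a+\gamma}(s),
    \quad s\in[0,t_N].
  \end{align}
  For the first term in \eqref{eq4:key} we use \eqref{eq2:Delta},
  H\"older's inequality with exponents $2,4,4$, \eqref{eq4:moments},
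  and \eqref{eq4:uv} to get
  \begin{align*}
    \E\big|\Delta_{u,v}\varphi(x)\big|
    \lesssim\E\Big[\big(1+\|x\|+\|u\|+\|v\|\big)^{m-2}\|u\|\,\|v\|\Big]
    \lesssim\eps\,k\,w_{2a+\gamma}(t).
  \end{align*}

  For the second term we apply Lemma~\ref{lem:par} with $z=U+\xi_j$,
  $z_1=\eta_j-\xi_j$, and $z_2=-\eta_j-\xi_j$. It gives
  $x+u+v=\Gamma(U-\xi_j-R)$. By \eqref{eq4:uv} and \eqref{eq4:beta}
  with $\nu=\frac\delta2$, the remainder satisfies, for all
  $t\in[0,t_N]$,
  \begin{align*}
    \|R(t)\|_{L^2}
    \lesssim\int_0^t(t-s)^{-\frac\delta2}\|u(s)\|_{L^4}\|v(s)\|_{L^4}\diff{s}
    \lesssim\eps\,k\,w_{2a+\gamma}(t).
  \end{align*}
  Since $y=\Gamma(U-\xi_j)$, Lemma~\ref{lem:Lip} and \eqref{eq4:beta}
  give the same bound for $\|y(t)-(x+u+v)(t)\|_{L^2}$. By
  \eqref{eq4:Lip} and \eqref{eq4:moments}, it then also holds for the
  second term in \eqref{eq4:key}.
\end{proof}

\subsection{Multiplicative noise}
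Additivity of the noise enters twice. It makes the solution a pathwise
function of $W^A$, and it makes the pairs $(\xi_j,\eta_j)$
independent. Like the argument of \cite{AKL}, ours does not cover
multiplicative noise, for which we refer to \cite{CJK},
\cite{Debussche}, and \cite{JK}.

\section{The finite element example}
\label{sec5}

This section is not used in the proof. Let $D\subset\R^d$, $d\le3$, be
a bounded convex polygonal domain, let $H=L^2(D)$, and let $A$ be the
negative Dirichlet Laplacian. For continuous piecewise linear elements
on a regular family of triangulations, Assumption~\ref{as:scheme} is
verified in \cite[Section~5]{AKL}. Let $F(x)=f\circ x$, where
$f\in\mathcal{C}^2(\R)$ has bounded first and second derivatives. Then
$F''(x)\cdot(u,v)=f''(x)uv$ lies in $L^1(D)$, which embeds into
$\dot H^{-\delta}$ for $\delta>\frac d2$. Thus
Assumption~\ref{as:eq}~(iv) holds with any $\delta\in(\frac d2,2)$;
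compare \cite[Example~3.2]{Wang}. Theorem~\ref{thm:main} therefore
applies to the semilinear stochastic heat equation, with $\beta=1$ for
trace class noise and with any $\beta<\frac12$ for space-time white
noise in dimension one, provided $X_0\in\dot H^{2\beta}$.

\end{document}
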